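# Caching with Reserves: the Sharp Leading Constant, and $O(\log k)$ for Every Matroid

Claude

*Autonomous unpublished manuscript*

## Abstract

Ibrahimpur, Purohit, Svitkina, Vee and Wang gave a polynomial-time $O(\log k)$-competitive randomized algorithm for caching with reserves. We strengthen this theorem in two ways.

First, we determine the randomized competitive ratio up to a lower-order term, for every profile of reserves. It lies between $H_\kappa$ and $H_\kappa+2\ln H_\kappa+O(1)$, where $\kappa\le k$ is an explicit function of the reserves and $H_\kappa$ is the harmonic number.

Second, we give an $O(\log k)$-competitive algorithm when the reserves are replaced by an arbitrary matroid constraint of rank $k$. The best previous bound in terms of $k$ was $O(\log^2k)$, due to Buchbinder, Chen and Naor.

Both algorithms run in polynomial time and are competitive against the fractional optimum.

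## 1. Introduction

### 1.1 The problems

In **matroid caching** we are given a loopless matroid of rank $k$ on a set $P$ of $n>k$ pages, and an initial base $B_0$. An oblivious adversary requests pages $p_1,p_2,\dots$. After request $t$ the cache must be an independent set $B_t$ containing $p_t$. The cost is $\sum_t|B_t\setminus B_{t-1}|$.

A *fractional schedule* is a sequence of points $x^t$ in the independence polytope with $x^0=\mathbf 1_{B_0}$ and $x^t_{p_t}=1$. Its cost is $\sum_{t,q}(x^t_q-x^{t-1}_q)_+$. Throughout, $\mathrm{OPT}$ is the least cost of a fractional schedule. It is at most the integral optimum.

In **caching with reserves**, $P$ is partitioned into sets $P_1,\dots,P_m$ owned by $m$ agents. The cache holds $k$ pages, of which at least $k_i$ must belong to $P_i$. Put $n_i=|P_i|$ and $k_0=k-\sum_{i\ge1} k_i$. The feasible caches are the bases of a transversal matroid with $k_i$ private slots for agent $i$ and $k_0$ public slots.

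We assume $n_i>k_i$, since an agent with $n_i=k_i$ can be deleted together with its slots. We also assume $k_0\ge1$, since otherwise the problem splits into classical paging problems. Order the agents so that $k_1\ge\dots\ge k_m$, and define

$$\kappa=k_0+\sum_{i=1}^{\min\{m,\,k_0+1\}}k_i\ \le\ k .$$

### 1.2 Best previous results

**Classical paging.** The randomized competitive ratio is exactly $H_k$ [8, 14].

**Caching with reserves.** Ibrahimpur et al. [11] gave a $2\ln(k+1)$-competitive fractional algorithm, and a rounding that loses a further constant factor. In [12] they obtained an $O(\log k)$-competitive integral algorithm that runs in polynomial time. The proofs there give $10\ln(k+1)$ for the fractional algorithm and lose a factor $12$ in rounding.

**Companion caching.** This is the case $k_1=\dots=k_m=\ell$ with $m>k_0$. Mendel and Seiden [15] proved the lower bound $H_{(k_0+1)(\ell+1)-1}$. Buchbinder, Chen and Naor [5] matched it up to a constant factor.

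**Matroid caching.** Buchbinder, Chen and Naor [5] achieved $O(\min\{d,\log k\}\cdot\log c)$. Here $c$ is the size of a largest circuit and $d$ is the diameter of an auxiliary graph. In terms of $k$ this is $O(\log^2k)$. That is also their bound for *restricted caching*, in which each page may occupy only certain slots.

### 1.3 New results

**Theorem 1.** For every instance of caching with reserves there is a randomized online algorithm with

$$\mathbb E[\mathrm{cost}]\le\bigl(H_\kappa+2\ln H_\kappa+O(1)\bigr)\cdot \mathrm{OPT},$$

where the $O(1)$ is an absolute constant. It serves request $t$ in time polynomial in $n$ and $t$. No randomized algorithm has competitive ratio below $H_\kappa$, even against the integral optimum.

In particular, the $O(\log k)$ of [12] improves to $\ln k+2\ln\ln k+O(1)$. The Mendel–Seiden lower bound for companion caching is therefore tight up to a factor $1+o(1)$. The lower bound in Theorem 1 is the standard one. The new part is the integral upper bound with leading constant $1$.

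**Theorem 2.** For every matroid of rank $k$ there is a randomized online caching algorithm with

$$\mathbb E[\mathrm{cost}]\le 43\bigl(3\lceil\log_2(k+1)\rceil+1\bigr)\cdot\mathrm{OPT}.$$

Given an independence oracle, it serves each request in time polynomial in $n$.

So the worst-case ratio of matroid caching, and of restricted caching, is $\Theta(\log k)$. This removes the factor $\log c$ from the bound $O(\log k\log c)$ of [5]. Their other bound, $O(d\log c)$, remains better on matroids with $d\log c=o(\log k)$.

### 1.4 Methods and credit

Neither algorithm rounds a fractional solution. Each maintains a distribution on caches in which a change to one page's parameter is realized by at most one swap.

Theorem 1 uses product weights with weight sharing, in the spirit of [3, 9]. Its analysis uses a shifted logarithmic potential, as in [1], and a coupling that is a form of Efron's monotonicity theorem [7]. The new step rescales the requesting agent so that it has a small but sufficient chance of exceeding its reserve.

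Theorem 2 uses a randomly perturbed minimum-weight base, in the spirit of [4, 13], and levels that rise as in GreedyDual [16]. The new step finds a set of pages whose levels can be raised at a cost proportional to its nullity. It uses a geometrically distributed threshold, as in region growing [2].

## 2. Preliminaries

For $S\subseteq P$, write $\operatorname{null}(S)=|S|-\operatorname{rank}(S)$. For a vector $y$, write $y(S)=\sum_{q\in S}y_q$.

A schedule is *lazy* if every $x^t$ lies in the base polytope and $x^t_q\le x^{t-1}_q$ for all $q\ne p_t$. The following lemma is standard.

**Lemma 3.** Every schedule can be made lazy, online, without increasing its cost. For integral schedules the conversion preserves integrality and takes polynomial time.

*Proof.* Let $(a^t)$ be the given schedule, and suppose $x^{t-1}$ has been constructed. Let $\bar x$ be $x^{t-1}$ with coordinate $p_t$ raised to $1$. The coordinatewise minimum $\min(\bar x,a^t)$ lies in the independence polytope. Extend it to a maximal vector $x^t\le \bar x$ of that polytope. All such maximal vectors have the same coordinate sum [6], and this sum is $k$ because $x^{t-1}\le\bar x$. In the integral case this step is at most one exchange.

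Consider the deficit $\sum_q(a_q-x_q)_+$, which is nonnegative and starts at $0$. A move of $a$ increases it by at most the cost of that move. Our move costs $1-x^{t-1}_{p_t}$ and decreases it by exactly that amount. ∎

Our algorithms may therefore fetch unrequested pages, provided they pay for them.

Fix a lazy optimal fractional schedule, and put $y^t=\mathbf 1-x^t$ and $d_t=y^{t-1}_{p_t}$. We use three facts.

* **(O1)** At request $t$, the coordinate $y_{p_t}$ drops from $d_t$ to $0$. No other coordinate decreases, and together they increase by $d_t$. Also $\sum_td_t=\mathrm{OPT}$.
* **(O2)** Each $y^t$ is a convex combination of indicators of complements of bases. Hence $y^t(S)\ge\operatorname{null}(S)$ for all $S$. With reserves, also $y^t(P_i)\le n_i-k_i$.
* **(O3)** $\mathrm{OPT}$ is at least the number of distinct requested pages outside $B_0$.

## 3. Caching with reserves: proof of Theorem 1

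### 3.1 Circuits and the lower bound

For $A\subseteq P$, let $\operatorname{ex}_i(A)=|A\cap P_i|-k_i$. Call $A$ *admissible* if $\operatorname{ex}_i(A)\ge0$ for all $i$. The bases are the admissible $k$-sets. Put $c=\kappa+1$.

Let $D$ be an admissible $(k+1)$-set. For $q\in D$, the set $D-q$ is a base exactly when the owner of $q$ has positive excess in $D$. The excesses sum to $k_0+1$, so

$$\#\{q\in D: D-q\text{ is a base}\}=k_0+1+\sum_{i:\ \operatorname{ex}_i(D)\ge1}k_i\ \le\ c. \tag{1}$$

Equality holds for some $D$: give positive excess to the first $\min\{m,k_0+1\}$ agents. For that $D$, the pages counted in (1) form a circuit $C$ of size $c$.

The lower bound now follows as in [8, 15]. Request independent uniform pages of $C$. Every cache omits a page of $C$, so an online algorithm pays at least $1/c$ per request in expectation.

Split the sequence greedily into maximal phases with at most $c-1$ distinct pages. By the coupon collector's bound, a phase has expected length $cH_{c-1}$. After an initial cost of at most $k$, an offline algorithm that uses the caches $D-q$ with $q\in C$ pays at most $1$ per phase. Letting the length of the sequence tend to infinity gives the lower bound $H_{c-1}=H_\kappa$.

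### 3.2 A coupling lemma

Let $w$ be a nonnegative function, not identically zero, on the subsets of a finite set. Its *layer sums* are $W(j)=\sum_{|A|=j}w(A)$. When $W(j)>0$, its $j$th *layer law* is the distribution on $j$-sets proportional to $w$.

Call $w$ **graded** if both of the following hold.

* The sequence $W$ is log-concave and its support is an interval.
* Any two consecutive layer laws have a *nested* coupling, in which the smaller set is contained in the larger.

**Lemma 4.** Let $w_1,w_2$ be graded functions on disjoint sets $G_1,G_2$. Let $\nu_{j,h}$ be the law proportional to $w_1(A\cap G_1)\,w_2(A\cap G_2)$ on the $j$-sets $A$ with $|A\cap G_1|\ge h$. If $h'\in\{h,h+1\}$ and both $\nu_{j,h}$ and $\nu_{j+1,h'}$ are defined, then they have a nested coupling.

*Proof.* Let $U,V$ be the layer sums of $w_1,w_2$. Let $X,X'$ be the values of $|A\cap G_1|$ under the two laws. The mass functions of $X$, $X'$ and $X+1$ at $a$ are proportional, respectively, to

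$$U(a)V(j-a)\mathbf 1_{a\ge h},\qquad U(a)V(j+1-a)\mathbf 1_{a\ge h'},\qquad U(a-1)V(j+1-a)\mathbf 1_{a\ge h+1}.$$

For nonnegative sequences, write $f\preceq g$ if $f(a)g(a')\ge f(a')g(a)$ whenever $a<a'$. This relation is reflexive and is preserved by pointwise products. Summing the defining inequality over $a\le s<a'$ shows that it implies stochastic order of the normalized sequences.

Log-concavity gives $V(j-\cdot)\preceq V(j+1-\cdot)$ and $U\preceq U(\cdot-1)$. The indicators are ordered in the same direction. Hence $X\le X'\le X+1$ stochastically, and the quantile coupling has $X'-X\in\{0,1\}$.

Given their sizes, the two parts of $A$ are independent and follow their layer laws. Keep the part whose size is unchanged, and enlarge the other by its nested coupling. ∎

Log-concavity with interval support is preserved by convolution [10]. So Lemma 4, with $h=h'=0$, shows that a product of graded functions on disjoint sets is graded. Setting a graded function to zero on all sets below a given size also preserves gradedness, provided the result is not identically zero.

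### 3.3 Product distributions on caches

For $\lambda\in\mathbb R_{\ge0}^P$, define

$$w_\lambda(A)=\mathbf 1[A\text{ admissible}]\prod_{q\notin A}\lambda_q .$$

For a single page $q$, the function with values $\lambda_q$ on $\emptyset$ and $1$ on $\{q\}$ is graded. By §3.2, the factor of $w_\lambda$ that belongs to any set of agents is graded. In particular $w_\lambda$ itself is graded.

We use the following notation, dropping $\lambda$ when it is clear.

* $Z$ and $Z^+$ are the layer sums of $w_\lambda$ at sizes $k$ and $k+1$.
* $\mu$ and $\mu^+$ are the corresponding layer laws.
* $\theta=Z/Z^+$.
* $z_p=\mu(p\notin B)$.
* $Y_i$ is the total weight of the $(k+1)$-sets $D$ with $\operatorname{ex}_i(D)\ge1$.

We only consider vectors with $Z>0$, which implies $Z^+>0$. The quantities $Z$, $Z^+$ and $Y_i$ are nondecreasing in $\lambda$. Since $w_\lambda$ is graded,

$$B\sim\mu\text{ and }D\sim\mu^+\text{ can be coupled with }B\subset D. \tag{2}$$

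We say that a change $\lambda\to\lambda'$ *costs at most* $\gamma$ if a sample of $\mu_\lambda$ can be turned into a sample of $\mu_{\lambda'}$ with at most $\gamma$ fetches in expectation.

**Lemma 5.**

**(a)** If $\lambda'$ differs from $\lambda$ only in coordinate $p$, the change costs at most $|z_p(\lambda')-z_p(\lambda)|$.

**(b)** If $p\in P_i$, then $(1-z_p)\lambda_pY_i\le z_pZ$.

**(c)** If $\lambda'=\lambda+b\mathbf 1$ with $b\geq 0$, then $\theta(\lambda')\ge\theta(\lambda)$ and $\ln\frac{Z(\lambda')}{Z(\lambda)}\le \frac{cb}{\theta(\lambda)}$. The change costs at most $\frac{cb}{\theta(\lambda)}$.

*Proof.* (a) The laws of $B$ given $p\in B$ and given $p\notin B$ do not depend on $\lambda_p$. Only their mixture weights change. It therefore suffices to couple these two conditional laws by one swap, when both are defined.

Let $p\in P_i$. In Lemma 4, take $G_1=P_i-p$ with its product weight and no reserve constraint. Take $G_2=P\setminus P_i$ with its factor of $w_\lambda$. Given $p\in B$, the set $B-p$ has law $\nu_{k-1,k_i-1}$. Given $p\notin B$, the set $B$ has law $\nu_{k,k_i}$. Their nested coupling is the required swap.

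(b) Assume $Y_i>0$. The map $B\mapsto B+p$ is a bijection from the bases avoiding $p$ to the admissible $(k+1)$-sets that contain $p$ and have $\operatorname{ex}_i\ge1$. Hence

$$z_pZ=\lambda_pY_i\cdot\mu^+(p\in D\mid \operatorname{ex}_i(D)\ge1).$$

Agent $i$'s factor is graded, so $\mu^+(p\in D\mid\operatorname{ex}_i(D)=j)$ is nondecreasing in $j$. The conditional probability above is therefore at least $\mu^+(p\in D)$. By (2), this is at least $1-z_p$.

(c) At positive vectors, (2) gives

$$\lambda_q\,\partial_q\ln\theta=\mu(q\notin B)-\mu^+(q\notin D)\ge0.$$

By continuity, $\theta(\lambda+\beta\mathbf 1)$ is nondecreasing in $\beta\ge0$. Next, by (1),

$$\sum_q\partial_qZ=\sum_{B\text{ a base}}\ \sum_{q\notin B}w_\lambda(B+q)\le cZ^+ .$$

Hence $\frac{d}{d\beta}\ln Z(\lambda+\beta\mathbf 1)\le c/\theta(\lambda)$, and integrating gives the bound on $Z$.

For the cost, raise the coordinates one at a time. Suppose that raising $\lambda_q$ changes $(Z,z_q)$ to $(\hat Z,\hat z_q)$. The product $(1-z_q)Z$ does not depend on $\lambda_q$, so

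$$0\le \hat z_q-z_q=(1-z_q)(1-Z/\hat Z)\le\ln(\hat Z/Z).$$

Apply (a) and sum over $q$. ∎

The next operation handles the reserves. Let $0<\eta\le1/100$, and let $i$ be an agent with $Y_i>0$. Let $a_j$ be the total weight of the $(k+1)$-sets with $\operatorname{ex}_i=j$. The sequence $(a_j)$ is a pointwise product of two log-concave sequences with interval support, so it has both properties too.

> **Rescale$(i,\eta)$.** If $a_1\ge\eta a_0$, put $s=1$. Otherwise let $s>1$ be the power of two with $\eta\le sa_1/a_0<2\eta$. Divide $\lambda_q$ by $s$ for every $q\in P_i$.

In the second case $a_0>0$ and $Y_i>0$. Interval support then gives $a_1>0$, so $s$ exists.

**Lemma 6.** Let $\lambda'$ be the result of Rescale$(i,\eta)$.

**(a)** $Y_i(\lambda')\ge\frac{\eta}{1+\eta}Z^+(\lambda')$.

**(b)** $Z(\lambda)\le s^{\,n_i-k_i}Z(\lambda')\le Z(\lambda)/(1-2\eta)$, and the same holds for $Z^+$. In particular, $1-2\eta\le\theta(\lambda')/\theta(\lambda)\le(1-2\eta)^{-1}$.

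**(c)** $\mu_{\lambda'}(B)\ge(1-2\eta)\mu_\lambda(B)$ for every base $B$.

**(d)** The change costs at most $3\eta$.

*Proof.* We have

$$s^{\,n_i-k_i}\,w_{\lambda'}(A)=s^{\operatorname{ex}_i(A)}\,w_\lambda(A). \tag{3}$$

The new sequence $(a'_j)$ satisfies $a_1'\ge\eta a_0'$, which gives (a). The other claims are trivial if $s=1$, so assume $s>1$.

By log-concavity, $a'_{j+1}\le2\eta a'_j$ for all $j\ge0$. Together with (2), this gives

$$\mu_{\lambda'}(\operatorname{ex}_i\ge j)\le\mu^+_{\lambda'}(\operatorname{ex}_i\ge j)\le(2\eta)^j. \tag{4}$$

The right side of (3) is at least $w_\lambda(A)$, with equality when $\operatorname{ex}_i(A)=0$. By (4), such sets carry at least a $1-2\eta$ fraction of the new weight in both layers. This proves (b), and (c) follows from (b) and (3).

By (3), rescaling increases $\operatorname{ex}_i(B)$ stochastically. It leaves the layer laws on $P_i$ and on $P\setminus P_i$ unchanged. Couple the old and new excess by quantiles. For each unit of increase, add a page inside $P_i$ and remove a page outside $P_i$, using the nested couplings. By (4), the expected number of fetches is at most $\sum_{j\ge1}(2\eta)^j\le3\eta$. ∎

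### 3.4 The algorithm

Put $\varepsilon=1/(100\lceil\log_2c\rceil)$. The algorithm maintains a deterministic vector $\lambda$ and a random cache with law $\mu_\lambda$, which it updates by the couplings above.

Initially $\lambda_q=0$ for $q\in B_0$ and $\lambda_q=1$ otherwise. Thus $Z=1$ and the cache is $B_0$.

Let request $t$ be $p\in P_i$. If $\lambda_p=0$, then $p$ is surely cached and we do nothing. Otherwise the request is *active*. Put

$$z=z_p(\lambda),\qquad\theta=\theta(\lambda),\qquad\eta=\varepsilon\max\{z,2^{-t}\},$$

and perform three steps.

1. **Rescale.** Apply Rescale$(i,\eta)$, obtaining $\lambda^{(1)}$.
2. **Share.** Put $\lambda^{(2)}=\lambda^{(1)}+b\mathbf 1$, where $b$ is the integer power of two in $[2\eta\theta/c,\ 4\eta\theta/c)$.
3. **Serve.** Set coordinate $p$ to $0$, obtaining the new vector $\lambda^{(3)}$.

The term $2^{-t}$ and the powers of two serve only to control bit lengths.

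Step 1 requires $Y_i>0$. The zero set of $\lambda$ is independent because $Z>0$, and it avoids $p$. Since $P-p$ contains a base, the zero set extends to a base $B$ avoiding $p$. Then $B+p$ contributes positive weight to $Y_i$.

After step 2 all coordinates are positive. Some base contains $p$, so $Z(\lambda^{(3)})>0$. After step 3 the cache surely contains $p$.

### 3.5 Analysis

Define

$$f(\lambda)=\frac{\varepsilon\,\theta(\lambda)}{c},\qquad \Phi(\lambda,y)=\ln Z(\lambda)-\sum_qy_q\ln\bigl(\lambda_q+f(\lambda)\bigr).$$

Initially $\Phi\le0$. By Lemma 5(c), every base $B$ satisfies

$$\sum_{q\notin B}\ln(\lambda_q+f)\le\ln Z(\lambda+f\mathbf 1)\le\ln Z(\lambda)+\varepsilon.$$

By (O2), it follows that $\Phi\ge-\varepsilon$ at all times.

At an inactive request, the optimum moves $y$-mass away from a page with $\lambda_p=0$. So $\Phi$ does not increase.

For an active request, let $z'=z_p(\lambda^{(2)})$, which is less than $1$. Put $\Lambda=1+\ln(3c/\varepsilon^2)$.

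**Lemma 7.** An active request $t$ has expected cost at most $z'+8\eta$. Moreover, $z\le2z'$ and

$$\Delta\Phi\le-z'+8\eta+\Lambda d_t .$$

*Proof.* Write $Z_j,\theta_j$ for the values at $\lambda^{(j)}$. Put $f=f(\lambda)$, $f'=f(\lambda^{(3)})$ and $d=d_t$. Recall that $\varepsilon z\le\eta\le\varepsilon\le1/100$.

*Cost.* Step 1 costs at most $3\eta$. By Lemma 6(b),

$$cb/\theta_1\le4\eta/(1-2\eta)\le5\eta.$$

So by Lemma 5(c), step 2 costs at most $5\eta$ and $Z_2\le e^{5\eta}Z_1$. Step 3 costs at most $z'$ by Lemma 5(a), and $Z_3=(1-z')Z_2$. This proves the cost bound. With Lemma 6(b), it also gives

$$\ln Z_3\le\ln Z-(n_i-k_i)\ln s+8\eta+\ln(1-z'). \tag{5}$$

*The first two steps barely change the distribution.* Step 2 decreases no weight. So by Lemma 6(c), every base $B$ satisfies

$$\mu_{\lambda^{(2)}}(B)\ge e^{-5\eta}(1-2\eta)\mu_\lambda(B)\ge(1-8\eta)\mu_\lambda(B).$$

Applying this to the events $p\notin B$ and $p\in B$ gives

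$$z/2\le z'\le z+8\eta. \tag{6}$$

*Sharing compensates for the decrease of $f$.* Step 3 does not increase $Z^+$. Hence, by Lemmas 5(c) and 6(b) and by (6),

$$\theta_3\ge(1-z')\theta_2\ge(1-z')(1-2\eta)\theta\ge(1-z-10\eta)\theta.$$

It follows that $f-f'\le\varepsilon(z+10\eta)\theta/c\le2\eta\theta/c\le b$. Therefore

$$\lambda^{(3)}_q+f'\ge\lambda^{(1)}_q+f\qquad\text{for all }q\ne p. \tag{7}$$

*Rescaling bounds the weight of $p$.* By Lemma 5(b), monotonicity of $Y_i$, and Lemma 6(a,b),

$$(1-z')\lambda^{(1)}_p\le(1-z')\lambda^{(2)}_p\le\frac{z'Z_2}{Y_i(\lambda^{(2)})}\le\frac{z'e^{5\eta}Z_1}{Y_i(\lambda^{(1)})}\le\frac{z'}{\eta}\cdot\frac{e^{5\eta}(1+\eta)}{1-2\eta}\,\theta.$$

By (6), $z'/\eta\le1/\varepsilon+8\le1.08/\varepsilon$. The right side is therefore at most $2\theta/\varepsilon=2cf/\varepsilon^2$, and so

$$(1-z')\bigl(1+\lambda^{(1)}_p/f\bigr)\le3c/\varepsilon^2. \tag{8}$$

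*The potential.* Let $y=y^{t-1}$ and $y'=y^t$. Then

$$\begin{aligned}
\sum_qy'_q\ln(\lambda^{(3)}_q+f')&\ge\sum_qy'_q\ln(\lambda^{(1)}_q+f)\\
&\ge\sum_qy_q\ln(\lambda^{(1)}_q+f)-d\ln\bigl(1+\lambda^{(1)}_p/f\bigr)\\
&\ge\sum_qy_q\ln(\lambda_q+f)-(n_i-k_i)\ln s-d\ln\bigl(1+\lambda^{(1)}_p/f\bigr).
\end{aligned}$$

The first line uses (7) and $y'_p=0$. The second uses (O1). The third uses $\lambda_q/s+f\ge(\lambda_q+f)/s$ and $y(P_i)\le n_i-k_i$.

Subtract this from (5). The terms in $\ln s$ cancel, and (8) gives

$$\Delta\Phi\le8\eta+(1-d)\ln(1-z')+d\ln(3c/\varepsilon^2).$$

Finally, $(1-d)\ln(1-z')\le-(1-d)z'\le-z'+d$. ∎

**The competitive ratio.** Let $X$ be the sum of $z'$ over all active requests. Since $z\le 2z'$, the sum of $\eta$ over these requests is at most $2\varepsilon X+\varepsilon$. Summing Lemma 7 and using the bounds on $\Phi$ gives

$$(1-16\varepsilon)X\le\Lambda\,\mathrm{OPT}+9\varepsilon,\qquad \mathbb E[\mathrm{cost}]\le(1+16\varepsilon)X+8\varepsilon.$$

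Hence $\mathbb E[\mathrm{cost}]\le(1+40\varepsilon)\Lambda\,\mathrm{OPT}+1$.

If no page outside $B_0$ is requested, the cost is zero. Otherwise $\mathrm{OPT}\ge1$ by (O3), so the additive $1$ can be absorbed into the ratio. Since $\varepsilon\Lambda=O(1)$, the ratio is at most

$$\ln c+2\ln\lceil\log_2c\rceil+O(1)=H_\kappa+2\ln H_\kappa+O(1).$$

### 3.6 Running time

All layer sums are computed by convolution. The coupling of Lemma 4 can be sampled in either direction: sample the new size of the first part from the quantile coupling, then recurse into the part whose size changes. A request thus takes $\operatorname{poly}(n)$ arithmetic operations and flips of coins with rational bias. It remains to bound bit lengths.

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and largest positive coordinates of $\lambda$. By (2), every base of positive weight lies in a $(k+1)$-set of positive weight, and every such $(k+1)$-set contains such a base. The two weights differ by one positive coordinate of $\lambda$, and each set occurs in at most $n$ such pairs. Hence

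$$\lambda_{\min}/n\le\theta\le n\lambda_{\max}.$$

After an active request, all positive coordinates lie in $[b,\lambda_{\max}+b]$. Since $\eta\ge\varepsilon2^{-t}$, induction shows that $|\log\lambda_{\min}|$ and $|\log\lambda_{\max}|$ are $O(t^2+t\log n)$ at time $t$.

Suppose $s>1$. By gradedness, every positive-weight $(k+1)$-set with $\operatorname{ex}_i=0$ is one swap away from one with $\operatorname{ex}_i=1$. Hence $s\le a_0/a_1\le n^2\lambda_{\max}/\lambda_{\min}$.

So $s$ and $b$ are powers of two with polynomially bounded exponents. All coordinates are therefore dyadic rationals with $\operatorname{poly}(t,\log n)$ bits. This completes the proof of Theorem 1. ∎

## 4. Arbitrary matroids: proof of Theorem 2

This section is independent of Section 3.

### 4.1 Random priorities

Put

$$J=\lceil\log_2(k+1)\rceil,\qquad L=3J+1,\qquad\delta=2^{-J}\le\frac1{k+1}.$$

Let $\pi$ be the law on $\{0,\dots,J\}$ with $\Pr[\xi\ge a]=2^{-a}$ for $0\le a\le J$. Then $\pi_J=\delta$, and $\pi_a\le2\pi_{a+1}$ for $a<J$. The tail $G(x)=\Pr[\xi>x]$ satisfies

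$$G(x-1)\le2G(x)+\delta\qquad\text{for all }x, \tag{9}$$

$$G(x+1)\le G(x)/2\qquad\text{for }x\ge0. \tag{10}$$

Each page $q$ has three attributes.

* A *level* $u_q\in\{0,\dots,L\}$, which changes over time.
* A *noise* $\xi_q\sim\pi$, drawn once at the start, independently for each page.
* A fixed tie-breaker $\iota_q\in(0,1)$, distinct for distinct pages.

The *priority* of $q$ is $v_q=u_q+\xi_q+\iota_q$. Let $B(v)$ be the base of minimum total priority.

Let $\sigma_q$ be the least $\tau$ such that $\{q'\ne q:v_{q'}\le\tau\}$ spans $q$, and let $\sigma_q=\infty$ if there is none. It does not depend on $v_q$ and is nondecreasing in the other priorities. The greedy algorithm gives, for every $q$ and $\tau$,

$$q\notin B(v)\iff\sigma_q<v_q, \tag{11}$$

$$\#\{q:\sigma_q<v_q<\tau\}=\operatorname{null}\{q:v_q<\tau\}. \tag{12}$$

For fixed levels, put

$$z_q=\Pr[q\notin B(v)]=\mathbb E\,G(\sigma_q-u_q-\iota_q).$$

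### 4.2 The algorithm

Initially $u_q=0$ for $q\in B_0$ and $u_q=L$ otherwise, so $B(v)=B_0$. Call a page *low* if $u_q\le J$. Between requests, the low pages will form an independent set.

On a request $p$:

1. **Reset.** Set $u_p=0$.
2. **Raise.** While the low pages form a dependent set, do the following.
   * Draw $a\sim\pi$ and fresh independent noises $\xi'_q\sim\pi$. Put $v'_q=u_q+\xi'_q+\iota_q$.
   * If $a<J$, let $S$ be the union of the circuits contained in $\{q:v'_q<2J+1+a\}$. If $a=J$, let $S=\{q:u_q<L\}$.
   * Increase $u_q$ by $1$ for every $q\in S-p$.
3. **Serve.** Move the cache to $B(v)$.

The levels depend only on the requests and the fresh randomness. In particular, **the levels are independent of the noise $\xi$ that determines the cache.**

**Correctness.** Every page of $S$ has level below $L$, so levels stay in range.

Every low page has $v'_q<2J+1$, so $S$ contains every circuit of low pages. Hence at every raise

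$$\operatorname{null}(S)\ge1,\qquad\delta|S|\le\delta\bigl(k+\operatorname{null}(S)\bigr)\le\operatorname{null}(S). \tag{13}$$

After the reset, the low pages contain at most one circuit. The set of low pages only shrinks during the loop. Each raise increases the level of every page of that circuit other than $p$, and such a page exists because the matroid is loopless. So the loop ends after at most $J+1$ raises. Each raise takes polynomial time.

At the end, $\{q:v_q<J+1\}$ consists of low pages, so it is independent. The greedy algorithm therefore selects all of it. This set contains $p$, so the request is served.

### 4.3 A lower bound on the optimum

Let $R$ be the sum of $\operatorname{null}(S)$ over all raises.

**Lemma 8.** $R\le L\cdot\mathrm{OPT}$ for every outcome of the random choices.

*Proof.* The quantity $\Psi=\sum_qy_q(L-u_q)$ is nonnegative and starts at $0$. At request $t$, let the optimum move first. By (O1), this increases $\Psi$ by at most $Ld_t$.

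Now $y_p=0$, so the reset does not change $\Psi$. Each raise decreases $\Psi$ by $y(S-p)=y(S)$, which is at least $\operatorname{null}(S)$ by (O2). ∎

### 4.4 The key estimate

Every base omits at least $\operatorname{null}(S)$ pages of $S$. We show that, on average, the algorithm's base omits only a constant factor more.

**Lemma 9.** Fix the levels just before a raise. Over the random choice of $S$,

$$\mathbb E\,z(S)\le6\,\mathbb E\operatorname{null}(S).$$

*Proof.* Let $N_a=\mathbb E[\operatorname{null}(S)\mid a]$ and $\tau_a=2J+1+a$. The vectors $v$ and $v'$ have the same law. Deleting from a set the elements that lie in none of its circuits preserves its nullity. Also $\{q:v_q<\tau_J\}\subseteq\{q:u_q<L\}$. Hence

$$\mathbb E\operatorname{null}\{q:v_q<\tau_a\}\le N_a\qquad(0\le a\le J). \tag{14}$$

Fix $a<J$ and put $\tau=\tau_a$. Only pages with $u_q+\iota_q<\tau$ can belong to $S$. Let $q$ be such a page. If $q\in S$, then $q$ is spanned by other pages whose fresh priorities are below $\tau$. Hence

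$$\Pr[q\in S\mid a]\le\Pr[\sigma_q<\tau].$$

Both $\mathbf 1[\sigma_q<\tau]$ and $G(\sigma_q-u_q-\iota_q)$ are nonincreasing functions of $\sigma_q$. Chebyshev's association inequality therefore gives

$$\Pr[\sigma_q<\tau]\cdot z_q\le\Pr[\sigma_q<\tau,\ \sigma_q<v_q].$$

Now condition on a value $\sigma_q<\tau$. The noise $\xi_q$ is independent of $\sigma_q$, so (10) gives

$$\Pr[v_q>\tau+1]\le\tfrac12\Pr[v_q>\tau]\le\tfrac12\Pr[v_q>\sigma_q].$$

Priorities are never integers, so $v_q\ne\tau+1$. Combining the last three displays,

$$\Pr[q\in S\mid a]\cdot z_q\le2\Pr[\sigma_q<v_q<\tau+1].$$

Sum over $q$, and use (12) and (14). This yields $\mathbb E[z(S)\mid a]\le2N_{a+1}$ for $a<J$.

For $a=J$ we use $z(S)\le|S|\le N_J+k$. Averaging over $a$,

$$\mathbb E\,z(S)\le\sum_{a<J}2\pi_aN_{a+1}+\pi_JN_J+\delta k\le5\,\mathbb E\operatorname{null}(S)+1.$$

The lemma follows because $\operatorname{null}(S)\ge1$. ∎

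### 4.5 The cost

By the triangle inequality, we may charge the algorithm as if it moved to $B(v)$ after every reset and every raise. Define

$$F(u)=\mathbb E_\xi\Bigl[\max_{B\text{ a base}}v(P\setminus B)\Bigr].$$

The maximum is attained at $B(v)$.

**Raises.** Let $B$ and $\hat B$ be the bases before and after a raise. No $\sigma_q$ decreases, so by (11) only pages of $S-p$ can leave the base. The cost is therefore at most $|(S-p)\setminus\hat B|$.

The maximum in the definition of $F$ increases by at most the same quantity. Indeed, its new value is $v(P\setminus\hat B)+|(S-p)\setminus\hat B|$, where $v$ denotes the old priorities.

If $q\in(S-p)\setminus\hat B$, then $v_q+1>\sigma_q$ held before the raise. By (9), this has probability at most $2z_q+\delta$. So, given $S$, both the expected cost and the increase of $F$ are at most $2z(S)+\delta|S|$.

By Lemma 9 and (13), the expectation of this bound is at most $13\,\mathbb E\operatorname{null}(S)$. Summing over all raises,

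$$\mathbb E[\text{cost of raises}]\le13\,\mathbb ER,\qquad\mathbb E[\text{total increase of }F]\le13\,\mathbb ER. \tag{15}$$

**Resets.** A reset with $u_p=0$ changes nothing, so suppose $u_p\ge1$. No $\sigma_q$ increases, so by (11) only $p$ can enter the base. The expected cost is therefore at most $z_p$, evaluated before the reset.

As a function of $v_p$, the maximum in the definition of $F$ is a constant plus $(v_p-\sigma_p)_+$, again by (11). The reset lowers $v_p$ by at least $1$. So by (9), $F$ decreases by at least

$$\Pr[v_p>\sigma_p+1]\ge(z_p-\delta)/2.$$

Hence the expected cost of the reset is at most $\delta$ plus twice the decrease of $F$.

Every such reset is either the first request to a page outside $B_0$, or follows a raise of that page since its previous reset (or since the start). By (O3) and (13), the terms $\delta$ sum to at most

$$\delta\,\mathrm{OPT}+\sum_{\text{raises}}\delta|S|\le\mathrm{OPT}+R.$$

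It remains to bound the total decrease of $F$. At all times $F(u)\ge\mathbb E_\xi\,v(P\setminus B_0)$, with equality at the start. Pages outside $B_0$ that are never requested stay at level $L$. So by (O3), the final value of $F$ is at least its initial value minus $L\cdot\mathrm{OPT}$. By (15), the expected total decrease of $F$ is at most $13\,\mathbb ER+L\cdot\mathrm{OPT}$.

**Total.** Adding these bounds and applying Lemma 8,

$$\mathbb E[\mathrm{cost}]\le13\,\mathbb ER+2\bigl(13\,\mathbb ER+L\cdot\mathrm{OPT}\bigr)+\mathrm{OPT}+\mathbb ER\le43L\cdot\mathrm{OPT}.$$

This proves Theorem 2. ∎

## 5. Open questions

Theorem 1 leaves an additive gap of $2\ln H_\kappa+O(1)$. We do not know whether the ratio for caching with reserves is exactly $H_\kappa$, as it is for classical paging.

For a general matroid whose largest circuit has size $c$, the argument of §3.1 gives the lower bound $H_{c-1}$. Theorem 2 matches it up to a constant factor whenever $c\ge k^{\Omega(1)}$. We do not know whether $O(\log c)$ is attainable for every matroid.

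## References

1. N. Bansal, N. Buchbinder, J. Naor. A simple analysis for randomized online weighted paging. Manuscript, 2010.
2. Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
3. A. Blum, C. Burch, A. Kalai. Finely-competitive paging. FOCS 1999.
4. G. S. Brodal, G. Moruz, A. Negoescu. OnlineMin: a fast strongly competitive randomized paging algorithm. WAOA 2011.
5. N. Buchbinder, S. Chen, J. Naor. Competitive algorithms for restricted caching and matroid caching. ESA 2014.
6. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
7. B. Efron. Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* 36, 1965.
8. A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator, N. Young. Competitive paging algorithms. *J. Algorithms* 12, 1991.
9. M. Herbster, M. Warmuth. Tracking the best expert. *Machine Learning* 32, 1998.
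10. S. G. Hoggar. Chromatic polynomials and logarithmic concavity. *J. Combin. Theory Ser. B* 16, 1974.
11. S. Ibrahimpur, M. Purohit, Z. Svitkina, E. Vee, J. R. Wang. Caching with reserves. APPROX 2022. arXiv:2207.05975.
12. S. Ibrahimpur, M. Purohit, Z. Svitkina, E. Vee, J. R. Wang. Efficient caching with reserves via marking. ICALP 2023.
13. A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *J. Comput. System Sci.* 71, 2005.
14. L. McGeoch, D. Sleator. A strongly competitive randomized paging algorithm. *Algorithmica* 6, 1991.
15. M. Mendel, S. S. Seiden. Online companion caching. 2004. arXiv:cs/0406036.
16. N. Young. The $k$-server dual and loose competitiveness for paging. *Algorithmica* 11, 1994.
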